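# Convex billiard tables without periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge2$ we construct strictly convex bodies, arbitrarily close to a ball, with no classical closed billiard trajectory of any period. In the plane the boundary is differentiable except at countably many points. We also show that a generic smooth body of positive curvature is a limit of such tables if and only if none of its closed trajectories locally minimizes length. A convex polygon is such a limit if and only if it has no closed trajectory with an odd number of reflections.

## 1. Introduction

A *convex body* is a compact convex set $K\subset\mathbb R^d$, $d\ge2$, with nonempty interior. A boundary point is *smooth* if it has exactly one supporting hyperplane. Limits of convex bodies are taken in the Hausdorff metric.

A *loop* is a sequence of points $q=(q_i)_{i\in\mathbb Z/n}$ with $n\ge2$ and $q_i\ne q_{i+1}$. Put
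$$l_i=|q_{i+1}-q_i|,\qquad v_i=\frac{q_{i+1}-q_i}{l_i},\qquad L=\sum_i l_i,\qquad w_i=v_{i-1}-v_i=\nabla_{q_i}L .$$
A loop with vertices on $\partial K$ is a *generalized closed trajectory* if each $w_i$ is a nonzero outer normal to $K$ at $q_i$. Following Akopyan and Balitskiy [AB], we call it *classical* if all its vertices are smooth points. We call $K$ *aperiodic* if it has no classical closed trajectory.

The question studied in [AB] is whether a non-smooth convex body must have a classical closed trajectory.

### Previous results

- Smooth tables always have closed trajectories. This goes back to Birkhoff [Bi] for planar convex tables; see Benci and Giannoni [BG] for smooth domains in any dimension.
- D. Bezdek and K. Bezdek [BB] showed that every convex body has a shortest generalized closed trajectory, with at most $d+1$ vertices. In particular, no convex body with $C^1$ boundary is aperiodic.
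- Akopyan and Balitskiy [AB] proved that this shortest trajectory is classical if all non-smooth points are acute in a suitable sense.
- Classical closed trajectories exist in rational polygons (Masur [Ma]) and in triangles with angles at most $100^\circ$ (Schwartz [Sc]), later $112.3^\circ$ [TGMM]. A recent preprint of Forni [Fo] announces their existence in every polygon. We do not use that result.

To my knowledge, no aperiodic convex body was known in any dimension.

### New results

**Theorem 1.** *For every $d\ge2$ there are strictly convex aperiodic bodies in $\mathbb R^d$ arbitrarily close to the unit ball. Their non-smooth boundary points lie in countably many hyperplanes. In particular, for $d=2$ they have only countably many corners.*

Reflection is allowed at every smooth point, including limits of non-smooth points. The non-smooth points have surface measure zero, so almost every trajectory is classical for all time, and it is recurrent by Poincaré's theorem. Nevertheless none closes up.

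Theorem 1 is a case of the following criterion. A *limit normal* at $x\in\partial K$ is a limit of outer unit normals at smooth points tending to $x$. At a planar corner these are the two one-sided normals.

**Theorem 2.** *Let $K_0\subset\mathbb R^d$ be a convex body whose boundary is $C^\infty$ with positive principal curvatures. Suppose that at every closed trajectory the Hessian of $L$ on $(\partial K_0)^n$ has a negative direction. Then $K_0$ is a limit of strictly convex aperiodic bodies whose non-smooth points lie in countably many hyperplanes. These bodies have no closed trajectory even if reflections with respect to limit normals are allowed.*

The hypothesis cannot be dropped.

**Proposition 3.** *Suppose a convex body $K_0$ has a generalized closed trajectory that is a strict local minimum of $L$ on $(\partial K_0)^n$. Then every convex body sufficiently close to $K_0$ has a classical closed trajectory.*

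For a generic smooth body of positive curvature, all primitive closed trajectories are nondegenerate critical points of $L$ [PS]. A negative direction for a trajectory gives one for each iterate. So such a body is a limit of aperiodic bodies **if and only if** none of its closed trajectories is a local minimum of length.

For polygons no genericity is needed.

**Theorem 4.** *A convex polygon is a limit of aperiodic convex bodies if and only if it has no classical closed trajectory with an odd number of reflections.*

Odd trajectories in a triangle persist under perturbation of the triangle [HS, §2]. No trajectory of a right triangle persists in this way [Ho]. The same holds for the obtuse isosceles triangles with base angles $\pi/2^k$, $k\ge4$ [HS]. All these triangles are therefore limits of aperiodic tables. In contrast, Fagnano's orbit shows that every convex body near an acute triangle has a classical closed trajectory.

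Our aperiodic bodies are not polytopes, and we do not decide whether an aperiodic polytope exists.

### The method

Gruber [Gr] proved that a Baire-typical convex surface has no closed geodesic. The billiard analogue is false, because a typical convex body is $C^1$ [Kl]. We use an inductive construction instead.

Putting a small crease through a reflection point of a closed trajectory may just split the trajectory into two. It destroys the trajectory if a diagonal entry of the *inverse* Hessian of length is negative. If the Hessian has any negative direction, we can produce such an entry by flattening the table at the reflection points, stopping just before the Hessian degenerates.

The main difficulty is to do this without ever creating a locally minimizing trajectory of any period, since by Proposition 3 small perturbations could not remove it. A Bonnet–Myers type estimate reduces this to a compactness argument.

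## 2. The second variation

Let $q$ be a generalized closed trajectory. Put $s_i=|w_i|/2\in(0,1]$, and let $\pi_i$ be the orthogonal projection onto $v_i^\perp$. Then
$$\langle v_{i-1},w_i/|w_i|\rangle=s_i=-\langle v_i,w_i/|w_i|\rangle. \tag{1}$$
Given positive definite forms $\mathrm{II}_i$ on $w_i^\perp$, define on $\bigoplus_i w_i^\perp$
$$A(\xi)=D^2L(\xi,\xi)=\sum_i\frac{|\pi_i(\xi_{i+1}-\xi_i)|^2}{l_i},\qquad Q(\xi)=A(\xi)-\sum_i|w_i|\,\mathrm{II}_i(\xi_i). \tag{2}$$
If the boundary is $C^2$ near each $q_i$, with second fundamental form $\mathrm{II}_i$, then $Q$ is the Hessian of $L$ on $(\partial K)^n$.

The next lemma uses the test fields of the classical arguments of Synge and Myers.

**Lemma 5.** *Suppose the body contains the ball of radius $r$ about $0$. Let $\kappa_i$ be the least eigenvalue of $\mathrm{II}_i$, and put $\Lambda=\pi^2(d-1)/r$.*

*(a) If $Q\ge0$, then*
$$\sum_i2\max\Big(\frac{\kappa_i}{s_i},\ s_i\operatorname{tr}\mathrm{II}_i\Big)\le\Lambda .$$
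*In particular, $2\sqrt{\kappa_i\operatorname{tr}\mathrm{II}_i}\le\Lambda$ for every $i$.*

*(b) Let $d=2$. Then $A$ is positive definite if $n$ is odd, and has a nonzero kernel if $n$ is even. In particular, $Q\ge0$ forces $n$ to be odd.*

*Proof.* The reflection $R_i$ in $w_i^\perp$ exchanges $v_{i-1}$ and $v_i$. Put $U_0=\mathrm{id}$ and $U_i=R_i\cdots R_1:v_0^\perp\to v_i^\perp$. Then $U=U_n$ is an orthogonal map of $v_0^\perp$ with determinant $(-1)^n$.

The map $\pi_i:w_i^\perp\to v_i^\perp$ is invertible, with singular values $s_i,1,\dots,1$. So the relations $\pi_i\xi_i=U_iJ_i$ identify variations $\xi$ with sequences $J_0,\dots,J_n\in v_0^\perp$ satisfying $UJ_n=J_0$. Since $\pi_i\xi_{i+1}=R_{i+1}\pi_{i+1}\xi_{i+1}=U_iJ_{i+1}$, we get
$$A=\sum_{i=0}^{n-1}|J_{i+1}-J_i|^2/l_i .$$
For $d=2$ we have $U=(-1)^n$, which proves (b).

For (a), extend all forms to Hermitian forms. Choose a unitary basis $z_1,\dots,z_{d-1}$ with $Uz_k=e^{-\mathrm i\theta_k}z_k$ and $|\theta_k|\le\pi$. For each $k$, the sequence
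$$J_j=\exp\big(\mathrm i\theta_k(l_0+\dots+l_{j-1})/L\big)\,z_k$$
satisfies $UJ_n=J_0$ and has $A\le\pi^2/L$. Summing the inequalities $Q\ge0$ over $k$ gives
$$\sum_i2s_i\operatorname{tr}(\mathrm{II}_i\circ\pi_i^{-1})\le\pi^2(d-1)/L .$$
By the singular values of $\pi_i$, the trace here is at least $\max(\kappa_i/s_i^2,\operatorname{tr}\mathrm{II}_i)$.

It remains to see that $L\ge r$. Summation by parts gives $L=\sum\langle w_i,q_i\rangle\ge r\sum|w_i|$. Since $\sum l_iv_i=0$, some $v_j$ satisfies $\langle v_j,v_0\rangle<0$. Hence $\sum|w_i|\ge|v_j-v_0|>1$. ∎

## 3. Tables with finitely many creases

In Sections 3–6, $K_0$ is as in Theorem 2, with $0$ in its interior. Fix $r>0$ such that the closed ball $B_r$ about $0$ lies in the interior of $K_0$. Fix a closed ball $\Omega$ about $0$ containing $K_0$ in its interior. Let $\Lambda$ be as in Lemma 5.

An *admissible function* is a function on $\Omega$, together with a representation
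$$F=f+\sum_{j=1}^k|\psi_j|,$$
such that:

- $f$ is $C^\infty$ and $D^2f$ is positive definite;
- the $\psi_j$ are nonconstant affine functions;
- $F<0$ on $B_r$ and $F>0$ on $\partial\Omega$.

Such a function is strictly convex, and its table is $\{F\le0\}$. The hyperplanes $\{\psi_j=0\}$ are its *creases*. Put
$$G_F(x)=\Big\{\nabla f(x)+\sum_j\sigma_j\nabla\psi_j:\ \sigma_j=\pm1,\ \sigma_j\psi_j(x)\ge0\Big\}.$$
The map $G_F$ has compact graph, and off the creases it equals $\{\nabla F(x)\}$. Each $p\in G_F(x)$ is a subgradient of $F$. So if $F(x)=0$, then $p$ is a nonzero outer normal to the table.

An *$F$-orbit* is a loop with $F(q_i)=0$, together with vectors $p_i\in G_F(q_i)$ such that each $w_i$ is a positive multiple of $p_i$. Vertices on creases are allowed.

Let $\rho(F',F)$ be the least $\delta$ such that, for every $x\in\Omega$,
$$|F'(x)-F(x)|\le\delta\quad\text{and}\quad \operatorname{dist}(p,G_F(x))\le\delta\ \text{ for all }p\in G_{F'}(x).$$
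This quantity is not symmetric, but it satisfies the triangle inequality.

Let $\mathcal C_m$ be the set of loops in $\Omega$ with $n\le m$ in which any two vertices either coincide or are at distance at least $1/m$. It is compact. Every loop in $\Omega$ belongs to some $\mathcal C_m$.

**Lemma 6.** *Let $F$ be admissible and let $q^\nu\in\mathcal C_m$. Suppose each $w_i^\nu$ is a positive multiple of a vector $p_i^\nu$, and that for all $i$*
$$F(q_i^\nu)\to0,\qquad \operatorname{dist}(p_i^\nu,G_F(q_i^\nu))\to0 .$$
*Then a subsequence converges to an $F$-orbit in $\mathcal C_m$, and its terms have the same coincidences among vertices as the limit. In particular, this applies to $F_\nu$-orbits in $\mathcal C_m$ when $\rho(F_\nu,F)\to0$.*

*Proof.* Pass to a subsequence on which $n$ and the coincidences are constant and the $q_i^\nu,p_i^\nu$ converge. Distinct vertices remain distinct in the limit. There $F(q_i)=0$, $p_i\in G_F(q_i)$, and $w_i=\lambda_ip_i$ with $\lambda_i\ge0$. If $w_i=0$, then $F$ vanishes at three distinct collinear points, contradicting strict convexity. ∎

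For $F(x)=0$ and $p\in G_F(x)$, put
$$\mathrm{II}_F(x,p)=\frac{D^2f(x)|_{p^\perp}}{|p|},\qquad \omega_F(x,p)=2\sqrt{\kappa\,\operatorname{tr}\mathrm{II}_F(x,p)},$$
where $\kappa$ is the least eigenvalue of $\mathrm{II}_F(x,p)$. Each $F$-orbit has a form $Q$, given by (2) with $\mathrm{II}_i=\mathrm{II}_F(q_i,p_i)$.

**Definition.** An admissible function $F$ is *good* if:

- **(G1)** the form $Q$ of every $F$-orbit has a negative direction;
- **(G2)** $\omega_F(x,p)>\Lambda$ whenever $F(x)=0$, $x$ lies on a crease, and $p\in G_F(x)$.

The next lemma controls the orbits of all periods at once.

**Lemma 7.** *Let $F$ be good. Let $\tau:\Omega\to(0,1]$ equal $1$ outside a finite set disjoint from the creases. Suppose that for every $F$-orbit the form*
$$Q^\tau=A-\sum_i\tau(q_i)|w_i|\,\mathrm{II}_i$$
*has a negative direction. Let $F_\nu$ be admissible, with smooth parts $f_\nu$ and $\rho(F_\nu,F)\to0$. Suppose that whenever $x_\nu\to x$ along a subsequence,*
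$$D^2f_\nu(x_\nu)\ge\tau(x)D^2f(x)-o(1)I. \tag{3}$$
*Then for large $\nu$ the function $F_\nu$ satisfies (G1), and it satisfies the inequality in (G2) at points on the creases of $F$.*

For $\tau\equiv1$, the hypothesis on $Q^\tau$ is just (G1).

*Proof.* Suppose $F_\nu(x_\nu)=0$, $p_\nu\in G_{F_\nu}(x_\nu)$ and $(x_\nu,p_\nu)\to(x,p)$. Then $F(x)=0$ and $p\in G_F(x)$. If $x$ is on a crease of $F$, then $\tau(x)=1$, and (3) gives
$$\liminf\omega_{F_\nu}(x_\nu,p_\nu)\ge\omega_F(x,p)>\Lambda. \tag{4}$$
By compactness, this proves the assertion about (G2).

Now suppose that for infinitely many $\nu$ there is an $F_\nu$-orbit $q^\nu$ with $Q_\nu\ge0$. The sets $G_{F_\nu}(x)$ are uniformly bounded. So by (3) and compactness there is $c>0$ such that all eigenvalues of all the forms $\mathrm{II}_{F_\nu}$ are at least $c$, for large $\nu$. Lemma 5 gives
$$\sum_i2c/s_i^\nu\le\Lambda .$$
Thus the periods are bounded, and the $s_i^\nu$ are bounded away from zero. Pass to a subsequence with constant period on which $q_i^\nu,v_i^\nu,p_i^\nu$ converge to $q_i,v_i,p_i$.

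Suppose $q_i=q_{i+1}$ for some $i$. By (1), $\langle v_i,p_i\rangle<0<\langle v_i,p_{i+1}\rangle$. So $G_F(q_i)$ has two different elements, and $q_i$ lies on a crease of $F$. Then (4) contradicts Lemma 5(a).

Otherwise $q$ is an $F$-orbit. Choose $\xi$ with $Q^\tau(\xi)<0$, and let $\xi_i^\nu$ be the projection of $\xi_i$ onto $(w_i^\nu)^\perp$. Then $\xi^\nu\to\xi$. By (3), $\limsup Q_\nu(\xi^\nu)\le Q^\tau(\xi)<0$, again a contradiction. ∎

## 4. General position

Generic smooth tables have nondegenerate closed trajectories without accidental repetitions of vertices; see Petkov and Stoyanov [PS]. We prove the version needed here.

Consider the graph whose vertices and edges are the vertices and chords of all $F$-orbits. Call $F$ *generic* if it has the properties (i)–(iii) below.

**(i)** No $F$-orbit has a vertex on a crease. Any two visits to the same point, by the same or by different $F$-orbits, have the same unordered pair of neighbouring vertices.

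The two neighbours in a pair may coincide. By (i), each orbit covers exactly one component $\Gamma$ of the graph, and $\Gamma$ is a cycle or a path. The orbit runs around the cycle, or back and forth along the whole path, one or more times.

Let $x=(x_a)$ list the distinct vertices of $\Gamma$, and let $L_\Gamma(x)$ be the sum of its edge lengths. At a visit to $x_a$, the vector $w_i$ equals $\nabla_aL_\Gamma$, or $2\nabla_aL_\Gamma$ if $x_a$ is an end of a path. Hence
$$F(x_a)=0,\qquad \nabla_aL_\Gamma(x)=\lambda_a\nabla F(x_a),\qquad\lambda_a>0 .$$
On $E_\Gamma=\bigoplus_a\nabla F(x_a)^\perp$ define
$$A_\Gamma=D^2L_\Gamma(x),\qquad M_a(\xi)=\lambda_aD^2f(x_a)(\xi_a,\xi_a),\qquad M_\Gamma=\sum_aM_a .$$
Then $A_\Gamma\ge0$ and $M_\Gamma>0$. The other two properties are:

**(ii)** $A_\Gamma-M_\Gamma$ is nondegenerate for every component $\Gamma$.

**(iii)** Each $\mathcal C_m$ contains only finitely many $F$-orbits.

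**Lemma 8.** *If $F$ is admissible, there are arbitrarily $C^\infty$-small functions $g$ such that $F+g$ is admissible and generic.*

*Proof.* For distinct points $x_1,\dots,x_N$ and indices $b,c\ne a$, possibly equal, put
$$V_{a;bc}(x)=\frac{x_a-x_b}{|x_a-x_b|}+\frac{x_a-x_c}{|x_a-x_c|}.$$
Let $Z$ be the set of configurations in which some $x_a$ lies on a crease, or some $V_{a;bc}$ and $V_{a;b'c'}$ with different unordered pairs are linearly dependent.

The set $Z$ is closed in the configuration space. To see that it has measure zero, note that this space is connected and that $V_{a;bc}\wedge V_{a;b'c'}$ is real analytic. It suffices to show that this function is not identically zero. Some index occurs in the two pairs with different multiplicities $k\ne k'$. Place the points so that this index contributes the unit vector $e_1$ and all other indices contribute an orthogonal unit vector $e_2$. The vectors $ke_1+(2-k)e_2$ and $k'e_1+(2-k')e_2$ are independent.

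A *system* consists of a number $N$ and, for each $a\le N$, indices $b(a),c(a)\ne a$ and a function $f_a=f+\sum_j\pm\psi_j$ with a choice of signs. There are countably many systems. For distinct $x_a\in\operatorname{int}\Omega$ and $\mu\in(0,\infty)^N$, put
$$\Phi_g(x,\mu)=\Big((f_a+g)(x_a),\ \ \nabla(f_a+g)(x_a)-\mu_aV_{a;b(a)c(a)}(x)\Big)_{a\le N}.$$
The source and the target both have dimension $N(d+1)$.

Fix $g$, and let $P$ range over the polynomials of degree at most $2N-1$. The values and gradients of $P$ at $N$ distinct points can be prescribed arbitrarily. Hence
$$\mathcal N=\{(x,\mu,P):\Phi_{g+P}(x,\mu)=0\}$$
is a smooth affine bundle over the $(x,\mu)$-space, and its dimension equals that of the space of polynomials.

The part of $\mathcal N$ over $Z$ has measure zero, and therefore so does its projection to the space of polynomials. By Sard's theorem, so does the set of critical values of this projection. Thus for almost every $P$, every zero of $\Phi_{g+P}$ is nondegenerate and has $x\notin Z$.

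For zeros in a fixed compact set, this condition is open in $g$. By Baire's theorem, for a dense set of $g\in C^\infty(\Omega)$ it holds for all zeros of all systems. Take such a $g$, small enough that $F+g$ is admissible.

To prove (i), list the distinct vertices of one or two $(F+g)$-orbits, and select one visit to each vertex. This gives a zero of some system, so the configuration is not in $Z$. Therefore no vertex is on a crease. The vectors $w_i$ at all visits to a given vertex are then parallel, so the pairs of neighbours agree.

Each component $\Gamma$ also gives a zero of a system, in which $V_{a;b(a)c(a)}$ is $\nabla_aL_\Gamma$ or $2\nabla_aL_\Gamma$. Suppose $\xi$ lies in the kernel of $A_\Gamma-M_\Gamma$. Then each vector
$$(D^2L_\Gamma\,\xi)_a-\lambda_aD^2(f+g)(x_a)\xi_a$$
is normal to the table. So $\xi$, with a suitable variation of $\mu$, lies in the kernel of $D\Phi_g$. Hence $\xi=0$, which proves (ii).

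Finally, by Lemma 6, infinitely many orbits in $\mathcal C_m$ would give a non-isolated zero of one system. This proves (iii). ∎

## 5. Removing the orbits in a compact set

**Proposition 9.** *Let $F$ be good, $m\ge1$ and $\delta>0$. There is a good function $\widetilde F$ with $\rho(\widetilde F,F)<\delta$ and no $\widetilde F$-orbit in $\mathcal C_m$.*

*Proof.* Lemma 7 with $\tau\equiv1$ shows that small smooth perturbations preserve goodness. By Lemma 8, we may therefore assume that $F$ is generic. From now on $\Gamma$ ranges over the finitely many components that carry an orbit in $\mathcal C_m$. They have disjoint vertex sets.

We use the following linearization twice. Suppose $\rho(F_\nu,F)\to0$ and each $F_\nu$ has an orbit in $\mathcal C_m$. By Lemma 6, after passing to a subsequence, the distinct vertices $x^\nu$ of these orbits converge to the vertices $x$ of some $\Gamma$. They satisfy
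$$F_\nu(x_a^\nu)=0,\qquad\nabla_aL_\Gamma(x^\nu)=\lambda_a^\nu p_a^\nu,\qquad p_a^\nu\in G_{F_\nu}(x_a^\nu),\qquad\lambda_a^\nu\to\lambda_a. \tag{5}$$
Suppose also that, for some positive numbers $\delta_\nu\to0$,
$$\frac{x^\nu-x}{\delta_\nu}\to\xi\in E_\Gamma,\qquad \frac{p_a^\nu-\nabla F(x_a)}{\delta_\nu}\to\zeta_a .$$
Pair the second equation of (5) with $\eta\in E_\Gamma$, divide by $\delta_\nu$ and pass to the limit. This gives
$$A_\Gamma(\xi,\eta)=\sum_a\lambda_a\langle\zeta_a,\eta_a\rangle\qquad\text{for all }\eta\in E_\Gamma. \tag{6}$$

**Step 1. Choosing how much to flatten.**

Fix $\Gamma$ and put $H_t=A_\Gamma-tM_\Gamma$. The form $H_1$ has a negative direction. For a cycle this is (G1). For a path with $N$ vertices, $A_\Gamma$ has rank at most $(N-1)(d-1)<\dim E_\Gamma$, and $H_1$ is negative on its kernel.

Let $\alpha_j\ge0$ be the eigenvalues of $A_\Gamma$ relative to $M_\Gamma$. None equals $1$, and at least one is less than $1$. Let $\alpha$ be the largest one less than $1$. As $t\downarrow\alpha$, the sum $\sum_j(\alpha_j-t)^{-1}$ tends to $-\infty$. Fix $t=t_\Gamma\in(\alpha,1)$ for which this sum is negative. This choice has three consequences.

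**(a)** *$H_t$ has a negative direction.* This holds because $t>\alpha$.

**(b)** *For any numbers $\tau_a\in[t,1]$, the form $A_\Gamma-\sum\tau_aM_a$ is nondegenerate.*

Indeed, it lies between $H_1$ and $H_t$. So it is negative definite on the span of the eigenvectors with $\alpha_j<1$, and positive definite on the span of the others. These two subspaces are complementary.

**(c)** *There are a vertex $x_*$ of $\Gamma$ and a unit vector $e\in\mathbb R^d$ such that the covector $\hat e(\eta)=\langle e,\eta_*\rangle$ satisfies $H_t^{-1}(\hat e,\hat e)<0$.*

Indeed, take an $M_\Gamma$-orthonormal basis of $E_\Gamma$ in which each vector is supported at one vertex. In this basis, the inverse of the matrix of $H_t$ has trace $\sum_j(\alpha_j-t)^{-1}<0$. So one of its diagonal entries is negative.

Condition (c) is open in $e$. We choose $e$ so that the affine function
$$\psi_\Gamma(y)=\langle e,y-x_*\rangle$$
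vanishes at no other vertex of any of our finitely many components.

**Step 2. Flattening.**

Take a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\nu(y)=\chi(-\nu^{-1}\log|y|)$, with $\chi_\nu(0)=1$. This function is supported in $|y|\le\exp(-\nu)$, equals $1$ near $0$, and satisfies
$$|y|\,|\nabla\chi_\nu|+|y|^2|D^2\chi_\nu|=O(1/\nu).$$
Write $B_a=D^2f(x_a)$, and define
$$F_\nu(y)=F(y)-\sum_\Gamma\sum_{a\in\Gamma}\frac{1-t_\Gamma}{2}\,\chi_\nu(y-x_a)\,B_a(y-x_a,y-x_a).$$
Then $\rho(F_\nu,F)\to0$. For large $\nu$, the value and gradient at $x_a$ are unchanged, and the Hessian there becomes $t_\Gamma B_a$. Near $x_a$,
$$D^2f_\nu(y)=D^2f(y)-(1-t_\Gamma)\chi_\nu(y-x_a)B_a+O(1/\nu). \tag{7}$$
So $F_\nu$ is admissible for large $\nu$. Moreover (3) holds with $\tau=t_\Gamma$ on the vertices of each $\Gamma$ and $\tau=1$ elsewhere.

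We check the hypothesis on $Q^\tau$ in Lemma 7. An $F$-orbit that avoids these vertices has $Q^\tau=Q$, and (G1) applies. By (i), any other $F$-orbit covers one of our components $\Gamma$ and traverses each edge the same number $k$ of times. On variations induced from $E_\Gamma$, its form $Q^\tau$ equals $kH_{t_\Gamma}$, and (a) applies. Hence $F_\nu$ is good for large $\nu$.

Next we show that, for large $\nu$, there are no new orbits in $\mathcal C_m$. Otherwise we obtain solutions of (5) with $x^\nu\ne x$. Put $\delta_\nu=|x^\nu-x|$, and pass to a subsequence with $(x^\nu-x)/\delta_\nu\to\xi\ne0$. Since $F_\nu(x_a^\nu)=F_\nu(x_a)=0$ and the Hessians are bounded, $\xi\in E_\Gamma$. Integrating (7) along the segment from $x_a$ to $x_a^\nu$ gives
$$p_a^\nu-\nabla F(x_a)=(\tau_a^\nu B_a+o(1))(x_a^\nu-x_a),\qquad\tau_a^\nu\in[t_\Gamma,1].$$
We may assume $\tau_a^\nu\to\tau_a$. Then (6) says that $\xi$ lies in the kernel of $A_\Gamma-\sum\tau_aM_a$, contradicting (b).

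Fix a large $\nu$, and rename $F_\nu$ as $F$. It is good and has the same orbits in $\mathcal C_m$ as before, so (5) and (6) remain available. For the new $F$, the form $H=A_\Gamma-M_\Gamma$ is the old $H_{t_\Gamma}$. Thus $H$ is nondegenerate and
$$H^{-1}(\hat e,\hat e)<0. \tag{8}$$

**Step 3. Adding creases.**

For each $\Gamma$, choose a smooth function $\beta_\Gamma$ that vanishes near the hyperplane $\{\psi_\Gamma=0\}$ and equals $1$ near all vertices of our components other than its own $x_*$. For a constant $C>0$, to be fixed shortly, put
$$\varphi_\varepsilon(z)=\varepsilon|z|+C\varepsilon\big(\sqrt{z^2+\varepsilon^2}-\varepsilon\big),\qquad F_\varepsilon=F+\sum_\Gamma(1-\beta_\Gamma)\,\varphi_\varepsilon\circ\psi_\Gamma .$$
We treat the terms $|\varepsilon\psi_\Gamma|$ as new creases. All the other new terms are smooth, and $\beta_\Gamma\,\varphi_\varepsilon\circ\psi_\Gamma$ is $O(\varepsilon)$ in $C^2(\Omega)$. So for fixed $C$ we have $\rho(F_\varepsilon,F)=O(\varepsilon)$ and
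$$D^2f_\varepsilon=D^2f+\sum_\Gamma\frac{C\varepsilon^3}{(\psi_\Gamma^2+\varepsilon^2)^{3/2}}\,\nabla\psi_\Gamma\otimes\nabla\psi_\Gamma+O(\varepsilon). \tag{9}$$
Hence $F_\varepsilon$ is admissible for small $\varepsilon$. By Lemma 7 with $\tau\equiv1$, it then also satisfies (G1), and (G2) on the old creases.

We choose $C$ to obtain (G2) on the new creases. By (8), $e$ is not normal to the table at the smooth point $x_*$. So $\{\psi_\Gamma=0\}$ is not a supporting hyperplane. Consequently the projection of $e$ onto $p^\perp$ never vanishes on the compact set
$$\{(y,p):F(y)=0,\ \psi_\Gamma(y)=0,\ p\in G_F(y)\}.$$
On this set, consider the forms $(D^2f(y)+C\,e\otimes e)|_{p^\perp}/|p|$. Their least eigenvalues have a positive lower bound independent of $C$. Their traces tend to infinity uniformly as $C\to\infty$. Fix $C$ so that $2\sqrt{\kappa\operatorname{tr}}>\Lambda+1$ for all these forms and all $\Gamma$.

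On $\{\psi_\Gamma=0\}$, the corresponding coefficient in (9) equals $C$. By compactness, (G2) holds on the new creases for small $\varepsilon$. So $F_\varepsilon$ is good.

**Step 4. No orbit in $\mathcal C_m$ survives.**

Suppose that $F_\varepsilon$ has an orbit in $\mathcal C_m$ for a sequence $\varepsilon\to0$. We obtain solutions $x^\varepsilon\to x$ of (5) for some $\Gamma$.

Near the vertices of $\Gamma$ other than $x_*$ we have $F_\varepsilon=F$. Near $x_*$ we have $F_\varepsilon=F+\varphi_\varepsilon\circ\psi_\Gamma$. Hence
$$p_*^\varepsilon=\nabla F(x_*^\varepsilon)+u_\varepsilon e,$$
where $u_\varepsilon$ is a one-sided derivative of $\varphi_\varepsilon$ at $\psi_\Gamma(x_*^\varepsilon)$. In particular,
$$\varepsilon\le|u_\varepsilon|\le(1+C)\varepsilon,\qquad u_\varepsilon\,\langle e,x_*^\varepsilon-x_*\rangle\ge0. \tag{10}$$

Put $\delta_\varepsilon=|x^\varepsilon-x|+|u_\varepsilon|>0$. Pass to a subsequence with
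$$(x^\varepsilon-x,\ u_\varepsilon)/\delta_\varepsilon\to(\xi,u)\ne(0,0).$$
Since $|\varphi_\varepsilon(z)|\le(1+C)\varepsilon|z|$, we have $F(x_a^\varepsilon)=o(\delta_\varepsilon)$ for every $a$. So $\xi\in E_\Gamma$, and (6) becomes
$$H(\xi,\cdot)=\lambda_*u\,\hat e .$$
If $u=0$, then $\xi=0$, which is excluded. So $u\ne0$, and by (8)
$$u\,\langle e,\xi_*\rangle=\lambda_*u^2H^{-1}(\hat e,\hat e)<0 .$$
This contradicts (10).

Each of our perturbations can be made arbitrarily small in the sense of $\rho$. So $\widetilde F=F_\varepsilon$, for small $\varepsilon$, has the required properties. ∎

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* There is an admissible function $F_0$ without creases whose table is $K_0$. For example, let $\gamma$ be the gauge of $K_0$. Then $\gamma^2$ is smooth with positive definite Hessian away from $0$, and we may take a regularized maximum of $\gamma^2-1$ and $c|x|^2-\frac12$, with $c>0$ small. By hypothesis $F_0$ is good.

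Fix a small $\eta_0>0$. Given $F_{m-1}$ and $\eta_{m-1}$, Proposition 9 provides a good function $F_m$ with no orbit in $\mathcal C_m$ and with $\rho(F_m,F_{m-1})<\eta_{m-1}/2$. Choose $0<\eta_m\le\eta_{m-1}/2$ so small that the following hold.

- **(A)** No loop in $\mathcal C_m$ satisfies, for every $i$, both of these conditions: $|F_m(q_i)|\le\eta_m$, and $w_i$ is a positive multiple of a vector within $\eta_m$ of $G_{F_m}(q_i)$.
- **(B)** If $x,y\in\Omega$ and $|x-y|\ge1/m$, then $F_m\big(\tfrac{x+y}2\big)<\tfrac12\big(F_m(x)+F_m(y)\big)-2\eta_m$.

Condition (A) is possible by Lemma 6, and (B) by strict convexity.

For $k>m$ we have $\rho(F_k,F_m)\le\eta_m$. So the $F_k$ converge uniformly to a convex function $F_\infty$ with $|F_\infty-F_m|\le\eta_m$. By (B), $F_\infty$ is strictly convex. Hence
$$K=\{x\in\Omega:F_\infty(x)\le0\}$$
is a strictly convex body in the interior of $\Omega$. It is as close to $K_0$ as we wish if $\eta_0$ is small.

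*There is no closed trajectory.* Let $\mathcal G$ be the set of pairs $(x,p)$ such that $x\in\partial K$, $p$ is a subgradient of $F_\infty$ at $x$, and
$$\operatorname{dist}(p,G_{F_m}(x))\le\eta_m\quad\text{for all }m .$$
This set is compact. In each such pair, $p$ is a nonzero outer normal to $K$ at $x$, because $F_\infty(0)<0$. Every $x\in\partial K$ occurs in some pair: take for $p$ an accumulation point of vectors $p_k\in G_{F_k}(x)$.

It follows that the unit normal at a smooth point $x$ equals $p/|p|$ for some $(x,p)\in\mathcal G$. By compactness, the same is true of every limit normal. A closed trajectory using only such normals would belong to some $\mathcal C_m$, and would violate (A).

*The non-smooth points.* Off finitely many hyperplanes, $|\nabla F_k-\nabla F_m|\le\eta_m$ for $k>m$. So $F_k-F_m$ is $\eta_m$-Lipschitz, and so is $F_\infty-F_m$. Suppose $x\in\partial K$ lies on no crease of any $F_m$. Then all subgradients of $F_\infty$ at $x$ lie within $\eta_m$ of $\nabla F_m(x)$, for every $m$. Thus $F_\infty$ is differentiable at $x$, and $x$ is a smooth point. ∎

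*Proof of Theorem 1.* For a trajectory in the unit ball, $l_{i-1}=l_i=2s_i$. Vary one vertex $q_i$ along a unit tangent vector in a plane containing its normal and both its chords. By (2),
$$Q=s_i^2\Big(\frac1{l_{i-1}}+\frac1{l_i}\Big)-2s_i=-s_i<0 .$$
So Theorem 2 applies. For $d=2$, each crease meets the strictly convex curve $\partial K$ in at most two points. ∎

The same test shows that Theorem 2 applies to every smooth convex body whose principal curvatures satisfy $\kappa_{\max}<2\kappa_{\min}$. Indeed, Blaschke's rolling theorem gives $l_{i-1},l_i\ge2s_i/\kappa_{\max}$, so $Q\le s_i(\kappa_{\max}-2\kappa_{\min})$.

## 7. Local minima and polygons

*Proof of Proposition 3.* Let $q$ be the strict local minimum. Choose a compact neighbourhood $W$ of $q$ in $(\mathbb R^d)^n$ on which all $l_i$ and $w_i$ are nonzero, and such that $q$ is the only minimizer of $L$ on $W\cap(\partial K_0)^n$.

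As $K\to K_0$, also $\partial K\to\partial K_0$. So minimizers of $L$ on $W\cap(\partial K)^n$ tend to $q$. For $K$ close to $K_0$ they are therefore local minima of $L$ on $(\partial K)^n$.

Consider a vertex $x$ of such a local minimum, with its vector $w\ne0$. Let $T$ be the tangent cone of $K$ at $x$. The vector $-w$ is the sum of the unit vectors from $x$ towards its two neighbours, so $-w\in T$.

Write $\partial K$ locally as the graph of a convex function. This shows that each $y\in\partial T$ is the one-sided velocity of a curve in $\partial K$ starting at $x$. By minimality, $\langle w,y\rangle\ge0$ for all $y\in\partial T$.

Suppose $x$ has two independent outer normals $n_1,n_2$. Choose $e$ with $\langle n_1,e\rangle>0>\langle n_2,e\rangle$. The line $-w+\mathbb Re$ meets $T$ in a bounded segment, possibly a point, whose ends lie in $\partial T$. This segment contains $-w$, so $\langle w,-w\rangle\ge0$, which is absurd.

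Hence $x$ is smooth and $\partial T$ is a hyperplane. The vector $w$ is orthogonal to it, and points outwards because $-w\in T$. So the local minimum is a classical closed trajectory. ∎

For Theorem 4 we use the following result of Galperin, Krüger and Troubetzkoy [GKT]: *an infinite billiard trajectory in a polygon that stays at positive distance from the vertices is periodic.*

*Proof of Theorem 4.* At a classical closed trajectory of a polygon $P$, the Hessian of length is $A$. If the period is odd, it is positive definite by Lemma 5(b). By Proposition 3, $P$ is then not a limit of aperiodic bodies.

Conversely, suppose $P$ has no odd classical closed trajectory. We may assume that $P$ contains the disc of radius $2r$ about $0$. Put $\Lambda=\pi^2/r$.

**Rounding the polygon.** Fix a small $\varepsilon<1/\Lambda$. Let $P'$ be obtained by moving each side of $P$ inwards by $\varepsilon$, and let $P_\varepsilon$ be the closed $\varepsilon$-neighbourhood of $P'$. Its boundary consists of arcs of radius $\varepsilon$ and disjoint closed segments $S_1,\dots,S_k$, one in the relative interior of each side of $P$.

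Choose smooth bodies $K_\nu\to P_\varepsilon$ of positive curvature whose curvature tends to $1/\varepsilon$ locally uniformly along the open arcs. For example, take $K_\nu=\{g_\nu(x)+|x|^2/\nu\le\varepsilon\}$, where the $g_\nu$ are mollifications of $\operatorname{dist}(\cdot,P')$. Since $\partial P_\varepsilon$ is $C^1$, the normals converge as well.

We claim that $K_\nu$ satisfies the hypothesis of Theorem 2 for large $\nu$. As $P_\varepsilon\to P$ when $\varepsilon\to0$, this will finish the proof.

Suppose instead that, along a subsequence, $K_\nu$ has a closed trajectory $q^\nu$ with $Q\ge0$. By Lemma 5, its period is odd, and the curvature at each of its vertices is at most $\Lambda/2<1/\varepsilon$. So its vertices approach $\bigcup S_j$ uniformly. Label each vertex by the index of the nearest $S_j$.

**Consecutive labels differ for large $\nu$.** The labels cannot all be equal, because $\sum w_i=0$. So if the assertion fails, then along a subsequence there are vertices $q_{i-1},q_i$ with a fixed label $j$, followed by a vertex $q_{i+1}$ with a fixed label $j'\ne j$.

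The normals at $q_{i-1}$ and $q_i$ both tend to the normal $n_j$ of $S_j$. The vector $v_{i-1}$ has negative inner product with the first and positive inner product with the second. Hence $\langle v_{i-1},n_j\rangle\to0$. By the reflection law, $\langle v_i,n_j\rangle\to0$ as well. Thus $q_{i+1}$ approaches the line containing $S_j$. That line is disjoint from $S_{j'}$, a contradiction.

**The label sequence is realized in $P$.** Let $X$ be the set of two-sided billiard trajectories of $P$ with all reflection points in $\bigcup S_j$. It is compact in the product topology. Let $\Sigma$ be the set of their label sequences, which is compact and shift-invariant. By [GKT], every element of $X$, and hence of $\Sigma$, is periodic.

Two periodic sequences that agree on a half-line are equal. By compactness there is therefore an $N$ such that, within $\Sigma$, any $N$ consecutive labels determine the next one.

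For large $\nu$, every block of $N+1$ consecutive labels of $q^\nu$ occurs in $\Sigma$. Otherwise, shift the offending blocks to the origin and take a limit of the periodically extended trajectories. Consecutive labels differ, so the chords do not degenerate and the limit belongs to $X$. This is a contradiction.

Fix such a $\nu$, and choose an element of $\Sigma$ that agrees with the labels of $q^\nu$ at the indices $0,\dots,N$. By induction the two sequences agree at all nonnegative indices. Both are periodic, so they are equal. Thus some $x\in X$ has a label sequence with an odd period $n$.

**An odd trajectory in $P$.** The trajectory $x$ is periodic, with some period $hn$. It is a critical point of the convex function $L$ on the product of the $hn$ corresponding side lines. So it is a minimizer, and so are its shifts by multiples of $n$.

The average of these $h$ shifts is again a minimizer. It has period $n$, and its vertices lie in the same segments $S_j$. Being a critical point of $L$, it is a classical closed trajectory of $P$ with $n$ reflections. This contradicts our assumption on $P$. ∎
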